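# A direct proof of the nerve theorem for properads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kock's nerve theorem identifies coloured properads with the Segal presheaves on a category of directed graphs. We prove it from the definitions, using one gluing lemma and a short calculation. The proof needs no generic maps, arities, Kan extensions or general nerve theorem. We also give a short proof of Kock's description of the free properad on a hypergraph, with a necessary correction to its statement.

## 1. Known results and what is new

The nerve theorem for properads is Theorem 2.3.9 of Kock's *Graphs, hypergraphs, and properads* [K]. The simplest proof I know of is Kock's own, which is also the one cited in the survey [H]. It has four stages.

1. Every Kleisli map out of a graph factors as a refinement followed by an étale map, uniquely up to non-unique isomorphism [K, 2.3.4–2.3.5].
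2. Hence refinements are weakly generic, and certain categories of factorisations are connected.
3. By a criterion of Berger, Melliès and Weber [BMW], the free-properad monad therefore has arities.
4. Weber's nerve theorem for monads with arities [W, Theorem 4.10] applies. Its streamlined proof in [BMW, §1] uses left Kan extensions, monadicity and exact adjoint squares.

Hackney, Robertson and Yau prove a nerve theorem for a smaller category of graphs, together with a characterisation by inner horn fillers [HRY1, Chapter 7].

**What is new.** We prove Kock's theorem in full, keeping only the *existence* of a factorisation from stage 1. We prove that existence from scratch in Lemma 3. The uniqueness statement and stages 2–4 are replaced by the calculation in Section 4. The point is that an algebra structure only has to be defined on edges and corollas. There, independence of choices is immediate from the definition of the monad. On other graphs, any one factorisation will do.

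Section 5 shows that this argument uses strictly less than the existence of arities, so it is not the earlier proof written out in a special case. Section 6 treats the other theorem of [K], on hypergraphs. Neither section is needed for the nerve theorem.

**Borrowed ideas.** Lemma 3 is the usual construction of graph substitution [YJ, K]. Recovering an algebra from a presheaf on a Kleisli category goes back to Linton [L]. Reading off composition along the map from a corolla to a graph is also standard; see [HRY2] for modular operads.

## 2. Definitions and statement

The definitions are those of [K].

### Graphs

A *graph* has finite sets of edges and nodes. Each node has a set of input edges and a set of output edges. Each edge is an input of at most one node and an output of at most one node. Graphs are required to be non-empty, connected, and without directed cycles.

An edge is an *import* if it is the output of no node, an *export* if it is the input of no node, and *inner* if it is neither.

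An *étale map* sends edges to edges and nodes to nodes. It maps the inputs and the outputs of each node bijectively to those of its image. Graphs and étale maps form an essentially small category $\mathbf{Gr}$.

A graph is *elementary* if it has no inner edges. It is then either the *unit graph* $U$, with one edge and no node, or a *corolla*, with one node. A node $v$ of $G$ and its edges form a corolla $C_v\subseteq G$. The letter $E$ always denotes an elementary graph.

### Bi-collections

A *bi-collection* is a presheaf $F$ on the full subcategory of elementary graphs. The elements of $F(U)$ are its *colours*. A graph $G$ defines the bi-collection $E\mapsto\mathbf{Gr}(E,G)$.

Up to a unique isomorphism of its domain, each map $E\to G$ is the inclusion of an edge or of some $C_v$. So a map of bi-collections $y:G\to F$ consists of

- a colour $y(e)$ for each edge $e$, and
- an element $y(v)\in F(C_v)$ for each node $v$, restricting to $y(e)$ at each edge $e$ of $C_v$.

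When $F$ is a graph, this is exactly an étale map. Thus $\mathbf{Gr}$ is a full subcategory of the category of bi-collections. We write $\operatorname{Hom}$ for maps of bi-collections, and identify $F(E)$ with $\operatorname{Hom}(E,F)$.

### Properads

For a corolla $C$, a *$C$-frame* $\rho$ on a graph $K$ is a pair of bijections, from the imports and the exports of $C$ to those of $K$. A *$U$-frame* on $K$ is an isomorphism $U\cong K$.

Let $TF(E)$ be the set of isomorphism classes $[K,\rho,x]$ of $E$-framed graphs equipped with a map $x:K\to F$. In particular $TF(U)=F(U)$. Isomorphisms of corollas act on frames, and the colour of $[K,\rho,x]$ at an edge $e$ is $x(\rho e)$. This makes $TF$ a bi-collection. For $\varphi:F\to F'$, put $T\varphi[K,\rho,x]=[K,\rho,\varphi\circ x]$.

We also write $\rho:E\to TK$ for the element $[K,\rho,\mathrm{id}]$. Then every element of $TF(E)$ has the form

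$$[K,\rho,x]=Tx\circ\rho. \tag{1}$$

The *free-properad monad* is $(T,\eta,\mu)$, where $\eta$ regards an operation as a decorated corolla and $\mu$ substitutes graphs into nodes. A *properad* is by definition an algebra $(F,\ a:TF\to F)$ for this monad. We use nothing about $\eta$ and $\mu$ except the monad axioms, so the proof applies to any monad structure on the functor $T$.

### The nerve

Let $\Theta$, written $\widetilde{\mathbf{Gr}}$ in [K], be the Kleisli category of $T$ restricted to graphs. An arrow from $G$ to $H$ is a map $f:G\to TH$. Its composite with $g:H\to TK$ is $\mu\circ Tg\circ f$. An étale map $u$ gives the arrow $\eta\circ u$.

The *nerve* $N(F,a)$ is the presheaf on $\Theta$ sending $G$ to the set of properad maps $TG\to F$. By freeness this set is $\operatorname{Hom}(G,F)$, and $f:G\to TH$ acts on $x:H\to F$ by

$$f^*x=a\circ Tx\circ f. \tag{2}$$

In particular, étale maps act by precomposition.

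A family of étale maps into $G$ is a *cover* if it is jointly surjective on edges and on nodes. A presheaf on $\Theta$ is *Segal* if its restriction to $\mathbf{Gr}$ is a sheaf for these covers.

**Theorem 1 (Kock).** *The nerve functor from properads to presheaves on $\Theta$ is fully faithful. Its essential image consists exactly of the Segal presheaves.*

## 3. Two lemmas

The first lemma unpacks the sheaf condition.

**Lemma 2.** *For every bi-collection $F$, the presheaf $\operatorname{Hom}(-,F)$ is a sheaf on $\mathbf{Gr}$. Every sheaf $X$ is isomorphic to $\operatorname{Hom}(-,F)$, where $F$ is the restriction of $X$ to elementary graphs.*

*Proof.* Étale maps preserve inner edges, so a graph that maps to an elementary graph is elementary. Hence the maps $i:E\to G$ form a covering sieve. A matching family for $X$ on this sieve is exactly a map $G\to F$. So a sheaf satisfies $X(G)\cong\operatorname{Hom}(G,F)$, naturally in $G$.

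For the first claim, note that every covering sieve contains all the maps $i:E\to G$, since edges and corollas lift along a cover. A matching family $(x_u)$ for $\operatorname{Hom}(-,F)$ on such a sieve therefore determines a unique $x:G\to F$ with $x\circ i=x_i$ for all $i$. For $u:H\to G$ in the sieve and any $j:E\to H$, we have $x\circ u\circ j=x_{uj}=x_u\circ j$. Hence $x\circ u=x_u$. ∎

**Lemma 3 (gluing).** *Let $G$ be a graph. Every map $y:G\to TF$ can be written as $y=Tx\circ f$, with $H$ a graph, $f:G\to TH$ and $x:H\to F$.*

*Proof.* We use induction on the number of nodes. For $G=U$, apply (1). Otherwise, choose a representative $y(v)=[K_v,\rho_v,x_v]$ for each node $v$. Then $x_v(\rho_v e)=y(e)$ for each edge $e$ at $v$.

*Case 1: some $K_v$ is a unit graph.* Then $v$ has one input and one output, of the same colour. Delete $v$ and merge these two edges. The result $G'$ is connected and has no directed cycle, so it is a graph with fewer nodes.

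For any bi-collection $B$, a map $G'\to TB$ extends to a map $G\to TB$: give both edges the colour of the merged edge, and send $v$ to the unit graph of that colour. This extension is natural in $B$, and $y$ is the extension of a map $y':G'\to TF$. By induction, $y'=Tx\circ f'$. Take $f$ to be the extension of $f'$.

*Case 2: every $K_v$ has a node.* Then no edge of $K_v$ is both an import and an export. Form $H$ from the disjoint union of the $K_v$ as follows. For each inner edge $e$ of $G$, running from $v$ to $w$, identify the export $\rho_v e$ with the import $\rho_w e$.

Each edge takes part in at most one identification. So each edge of $H$ is an input of at most one node and an output of at most one node. Since $G$ and all the $K_v$ are connected, so is $H$. A directed cycle in $H$ that uses no glued edge lies in one $K_v$. One that uses glued edges traces a closed directed path in $G$. Both are impossible, so $H$ is a graph.

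The inclusions $j_v:K_v\to H$ are étale. The maps $x_v$ agree on glued edges, so they define $x:H\to F$ with $x\circ j_v=x_v$. The elements $f(v)=[K_v,\rho_v,j_v]$ agree along the inner edges of $G$, so they define $f:G\to TH$. By construction, $Tx\circ f=y$. ∎

## 4. Proof of Theorem 1

**Nerves are Segal.** The restriction of $N(F,a)$ to $\mathbf{Gr}$ is $\operatorname{Hom}(-,F)$, which is a sheaf by Lemma 2.

**The nerve is fully faithful.** A map $N(F,a)\to N(F',a')$ restricts on elementary graphs to a map $\varphi:F\to F'$. It commutes with restriction along every $E\to G$, so on every graph it is $x\mapsto\varphi\circ x$. For an arbitrary $\varphi$, this formula is natural on $\Theta$ exactly when

$$\varphi\circ a\circ(Tx\circ f)=a'\circ T\varphi\circ(Tx\circ f)\qquad\text{for all } f,x.$$

By (1), this is equivalent to $\varphi\circ a=a'\circ T\varphi$, which says that $\varphi$ is a map of properads.

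**Every Segal presheaf is a nerve.** Let $X$ be Segal. By Lemma 2 we may assume that $X(G)=\operatorname{Hom}(G,F)$, with étale maps acting by precomposition. Write $f^*$ for the action on $X$ of an arrow $f$ of $\Theta$. Functoriality says

$$(\mu\circ Tg\circ f)^*x=f^*(g^*x). \tag{3}$$

Taking one of the two arrows to be $\eta\circ u$, with $u$ étale, gives

$$(Tu\circ f)^*x=f^*(x\circ u),\qquad (f\circ u)^*x=(f^*x)\circ u. \tag{4}$$

We must find an algebra structure $a$ on $F$ for which (2) holds.

*Step 1: the structure map.* Define functions $a:TF(E)\to F(E)$ by

$$a[K,\rho,x]=\rho^*x.$$

They are well defined by the first equation of (4), applied to an isomorphism $u$ of framed graphs.

*Step 2: naturality and formula (2).* By (1), any $f:E\to TH$ has the form $Tu\circ\rho$ with $u$ étale. So for $x:H\to F$,

$$a(Tx\circ f)=a\bigl(T(x\circ u)\circ\rho\bigr)=\rho^*(x\circ u)=f^*x. \tag{5}$$

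Now let $G$ be any graph and $f:G\to TH$. For each $i:E\to G$, equations (5) and (4) give

$$a(Tx\circ f\circ i)=(f\circ i)^*x=(f^*x)\circ i. \tag{6}$$

First take $G$ elementary. By (1) and (5), equation (6) says that $a(t\circ i)=a(t)\circ i$ for every $t\in TF(G)$. So $a$ is a map of bi-collections. For general $G$, equation (6) says that the two sides of (2) agree on every $i:E\to G$. So (2) holds.

*Step 3: the unit law.* For $x:E\to F$, formula (2) gives

$$a\circ\eta_F\circ x=a\circ Tx\circ\eta_E=\eta_E^*x=x,$$

because $\eta_E$ is an identity arrow of $\Theta$.

*Step 4: associativity.* By (1), an element of $TTF(E)$ has the form $Ty\circ\rho$ with $y:G\to TF$. By Lemma 3, write $y=Tx\circ f$. Then

$$
\begin{aligned}
a\circ\mu_F\circ Ty\circ\rho
&=a\circ Tx\circ(\mu_H\circ Tf\circ\rho) &&\text{by naturality of }\mu\\
&=\rho^*(f^*x) &&\text{by (2) and (3)}\\
&=\rho^*(a\circ y) &&\text{by (2)}\\
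&=a\circ Ta\circ Ty\circ\rho &&\text{by (2).}
\end{aligned}
$$

Thus $a\circ\mu_F=a\circ Ta$. So $(F,a)$ is a properad, and by (2) its nerve is $X$. ∎

## 5. The argument needs less than arities

Let $T$ be any monad on a presheaf category. Let $\mathcal A$ be a small full subcategory containing the representables.

For $G\in\mathcal A$ and $y:G\to TF$, let $\operatorname{Fact}(y)$ be the category of factorisations $y=Tx\circ f$ through some $TH$ with $H\in\mathcal A$. An arrow $(H,f,x)\to(H',f',x')$ is a map $u:H\to H'$ with $Tu\circ f=f'$ and $x'\circ u=x$. The monad has arities $\mathcal A$ if and only if every $\operatorname{Fact}(y)$ is connected [BMW, §2]. This is the condition Kock verifies. Section 4 needs only the following weaker one.

**Proposition 4.** *Suppose that $\operatorname{Fact}(y)$ is always non-empty, and is connected when $G$ is representable. Then the nerve functor, from $T$-algebras to presheaves on the Kleisli category restricted to $\mathcal A$, is fully faithful. Its essential image consists of the presheaves whose restriction to $\mathcal A$ is isomorphic to some $\operatorname{Hom}(-,F)$.*

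*Proof.* Follow Section 4, with representables as the elementary objects and maps of $\mathcal A$ as the étale maps. Non-emptiness replaces (1) and Lemma 3. By the first equation of (4), $f^*x$ is constant along arrows of $\operatorname{Fact}(y)$. Connectedness therefore lets us take (5) as the definition of $a$. The rest is unchanged. ∎

**Example.** Work with pairs of sets, denoted by their cardinalities. Let $T$ collapse each non-empty coordinate to a point. Let $\mathcal A$ consist of the pairs of total size 1 or 2.

Given $y:G\to TF$, there is a map $x:G\to F$, and necessarily $y=Tx\circ\eta_G$. So $\operatorname{Fact}(y)$ is non-empty. If $G=(1,0)$, every factorisation receives an arrow from one with $H=(1,0)$. Any two of the latter map to a common one with $H=(2,0)$. The case $G=(0,1)$ is symmetric, so Proposition 4 applies.

However, take $G=(1,1)$ and $F=(2,1)$. Every factorisation has $H\cong(1,1)$, and the two maps $H\to F$ lie in different components. So $T$ does not have arities $\mathcal A$.

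Bourke and Garner [BG] had already shown that a monad can satisfy the nerve theorem without having arities. The example shows that the argument of Section 4 itself reaches such monads.

## 6. The free properad on a hypergraph

### Definitions

A *groupoid-enriched hypergraph* $Y$ [K, 3.2.2] is a diagram of groupoids $A\leftarrow I\to N\leftarrow O\to A$ such that:

- **(H1)** $A$, $I$ and $O$ are equivalent to sets, and $N$ has finite automorphism groups.
- **(H2)** $I\to N\leftarrow O$ are discrete fibrations with finite fibres.
- **(H3)** $I\to A\times N$ and $O\to N\times A$ are monomorphisms.

Take $A$ to be a set. Passing to fibres, a diagram satisfying (H2) is a functor $n\mapsto C_n$ from $N$ to the groupoid of corollas with edges coloured by $A$. Then (H1) says that each $\operatorname{Aut}(n)$ is finite and acts freely on the edges of $C_n$. Condition (H3) says that the imports of each $C_n$ have distinct colours, and likewise the exports.

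The étale maps from a graph $K$ to $Y$ form a groupoid $\operatorname{Map}(K,Y)$. An object $x$ is a colouring of the edges of $K$, together with objects $n_v\in N$ and colour-preserving isomorphisms $\alpha_v:C_v\to C_{n_v}$ for the nodes $v$. An arrow $x\to x'$, between objects with the same colouring, is a family of arrows $\theta_v:n_v\to n'_v$ carrying $\alpha_v$ to $\alpha'_v$.

Restricting to elementary graphs gives a groupoid-valued bi-collection $F_Y$. Since $A$ is a set, $\operatorname{Map}(K,Y)$ is the homotopy limit of $F_Y$ over the edges and nodes of $K$.

The groupoid-valued free properad $\mathbb TF_Y$ [K, §3.3] has colours $A$. Its value at a corolla $C$ is the homotopy colimit of these limits over all $C$-framed graphs. Explicitly, it is the groupoid of triples $(K,\rho,x)$ with $x\in\operatorname{Map}(K,Y)$. An arrow $(\sigma,\theta)$ consists of a frame-preserving isomorphism $\sigma:K\to K'$ and an arrow $\theta:x\to x'\sigma$.

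Finally, Kock's diagram $\overline Y$ has the same set $A$. Its nodes form the groupoid of pairs $(K,x)$, with arrows $(\sigma,\theta)$ as above but without frames. The corolla $C_{(K,x)}$ has one input for each import of $K$ and one output for each export, coloured by $x$.

### The theorem

Lemma 3.4.3 and Theorem 3.4.5 of [K] state that $\overline Y$ is a hypergraph and represents $\mathbb TF_Y$. All of this holds except the preservation of (H3).

**Theorem 5.** *If $Y$ satisfies (H1) and (H2), then so does $\overline Y$, and $F_{\overline Y}\simeq\mathbb TF_Y$ naturally in $Y$. Condition (H3) can fail for $\overline Y$, even when $Y$ is a graph.*

*Proof.* An object of $F_{\overline Y}(C)$ is a pair $(K,x)$ together with an isomorphism $C\cong C_{(K,x)}$. Such an isomorphism is exactly a $C$-frame on $K$. So $F_{\overline Y}(C)$ and $\mathbb TF_Y(C)$ have the same objects and the same arrows. On both sides the value at $U$ is $A$, the colour at $e$ is $x(\rho e)$, and isomorphisms of corollas act on $\rho$. An étale map $Y\to Y'$ acts on both by composition with $x$. This proves the natural equivalence.

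Condition (H2) holds by construction. The group $\operatorname{Aut}(K,x)$ is finite, because $K$ is finite and $N$ has finite hom-sets. It remains to show that it acts freely on imports and on exports. For $K=U$ the group is trivial. Otherwise we use the deck-transformation argument of [K].

Suppose that an automorphism $(\sigma,\theta)$ fixes an edge $e$, and let $v$ be a node at $e$. Then $\sigma v=v$, since $e$ is an input of at most one node and an output of at most one node. So $\theta_v\in\operatorname{Aut}(n_v)$ fixes the edge $\alpha_v(e)$, and is the identity by (H1) for $Y$. Hence $\sigma$ fixes every edge at $v$. Since $K$ is connected, repeating this shows that $(\sigma,\theta)$ is the identity. This proves (H1).

For the last claim, write each node as (inputs) → (outputs), and consider the graphs

$$
\begin{aligned}
Y:&\quad (r)\to(p,q),\qquad (p,q)\to(\,);\\
K:&\quad (r_1)\to(p_1,q_1),\qquad (r_2)\to(p_2,q_2),\qquad (p_1,q_2)\to(\,).
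\end{aligned}
$$

Erasing subscripts gives an étale map $x:K\to Y$. The imports $r_1$ and $r_2$ of $K$ both have colour $r$. So the node $(K,x)$ of $\overline Y$ violates (H3). ∎

In this example $\mathbb TF_Y$ itself has an operation with two inputs of the same colour. Hence no diagram satisfying (H3) represents it, and the correction cannot be avoided by changing the construction of $\overline Y$.
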